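\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\mld}{\operatorname{mld}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}

\newtheorem{introthm}{Theorem}
\newtheorem{introconj}{Conjecture}
\newtheorem{introcor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{On minimal log discrepancies and finite determinacy}
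\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14E30, Secondary 14B05, 14E18.}

\begin{abstract}
We prove that the minimal log discrepancy of a klt singularity is determined by a finite jet of its local ring. The singularity need not be isolated, nor a complete intersection. The order of the jet is controlled by a Koll\'ar component. As a consequence, a single order works for all singularities of a given dimension whose local volume is bounded away from zero. We also show that the statement fails for log canonical singularities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Minimal log discrepancies measure the progress of the minimal model program. Shokurov showed that flips terminate if these invariants are lower semicontinuous and satisfy the ascending chain condition~\cite{Sho04}. A proof of the first property was recently given by Landi~\cite{Lan26}. The second is the following conjecture.

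\begin{introconj}\label{acc}
In a fixed dimension, the minimal log discrepancies of pairs with coefficients in a fixed DCC set satisfy the ascending chain condition.
\end{introconj}

The conjecture is known for surfaces~\cite{Ale93}, for toric pairs~\cite{Bor97,Amb06}, and for exceptional singularities~\cite{Mor18,HLS19}, among other cases. The last of these rests on the finiteness of the minimal log discrepancies of $a$-log canonical singularities admitting an $\epsilon$-plt blow-up~\cite[Theorem 1]{Mor18}.

One way to prove a chain condition is to pass to an $\fm$-adic limit, and then to compare the members of the sequence with that limit. This works for log canonical thresholds on smooth varieties~\cite{Kol08,dFEM10}. For minimal log discrepancies, the comparison has been studied when the variety is fixed and an ideal on it is perturbed~\cite{Kaw13}. In Conjecture~\ref{acc}, however, the variety moves as well.

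In this article, we perturb the variety. An isolated singularity is determined, among its flat perturbations, by a finite jet (see, e.g.,~\cite{Elk73}). For a non-isolated singularity this is false: perturbations of arbitrarily high order can change the singular locus and the local fundamental group (Example~\ref{ex:topology}). Moreover, outside the complete intersection case we cannot interpolate between the equations of the two germs.

Let $\fa=\prod_j\fa_j^{b_j}$ and $\fa'=\prod_j{\fa'_j}^{b_j}$ be $\mathbb{R}$-ideals on germs $x\in X$ and $x'\in X'$. We say that $(X,\fa)$ and $(X',\fa')$ are \emph{$N$-congruent} if the germs have the same dimension and there is an isomorphism of $k$-algebras
\[
\OO_{X,x}/\fm_x^N\simeq \OO_{X',x'}/\fm_{x'}^N
\]
which identifies the images of $\fa_j$ and $\fa'_j$ for each $j$. No flatness is assumed. Our main result is the following.

\begin{introthm}\label{thm:main}
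Let $x\in X$ be a $\QQ$-Gorenstein germ, and let $\fa$ be an $\mathbb{R}$-ideal so that $(X,\fa)$ is klt. There exists $N$ satisfying the following. Let $x'\in X'$ be a $\QQ$-Gorenstein germ, and assume that $(X',\fa')$ is $N$-congruent to $(X,\fa)$. Then $(X',\fa')$ is klt at $x'$, the divisors $K_X$ and $K_{X'}$ have the same Cartier index, and
\[
\mld_{x'}(X',\fa')=\mld_x(X,\fa).
\]
\end{introthm}

In the Gorenstein case, the hypothesis on $X'$ is superfluous.

\begin{introcor}\label{cor:gor}
Let $x\in X$ be a Gorenstein canonical singularity. There exists $N$ so that every germ of a $k$-scheme of finite type which is $N$-congruent to $X$ is a Gorenstein canonical singularity with the same minimal log discrepancy.
\end{introcor}

The number $N$ can be read off from a Koll\'ar component. Hence, it is uniform on each of the classes considered in~\cite{Mor18}.

\begin{introthm}\label{thm:uniform}
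Let $d$ be a positive integer, and let $a$ and $\epsilon$ be positive real numbers. There exists $N$, only depending on $d$, $a$ and $\epsilon$, satisfying the following. Let $x\in X$ be a $d$-dimensional klt singularity with $\mld_x(X)\geq a$ which admits an $\epsilon$-plt blow-up. Then every $\QQ$-Gorenstein germ which is $N$-congruent to $X$ has the same minimal log discrepancy as $X$.
\end{introthm}

\begin{introcor}\label{cor:volume}
The conclusion of Theorem~\ref{thm:uniform} holds for $d$-dimensional klt singularities of local volume at least $V>0$, with $N$ only depending on $d$ and $V$.
\end{introcor}

These results fall short of Conjecture~\ref{acc}, and they give no new case of it. They settle the comparison step when the limit is klt. In Section~\ref{sec:examples} we show that this hypothesis cannot be dropped: Theorem~\ref{thm:main} fails for a log canonical fourfold, and $N$ cannot be bounded in terms of $d$, $a$ and the multiplicity.

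The proof has three steps. First, a Koll\'ar component of $X$ forces $X$ and $X'$ to degenerate to the same klt cone, along families which agree to high order. Second, inversion of adjunction from this cone bounds the order of a discriminant along every divisor of small log discrepancy over $X'$. Third, this bound lets us transport arcs between the two germs. The degeneration is due to Li and Xu~\cite{LX20}. The description of minimal log discrepancies by arcs is due to Ein, Musta\c{t}\u{a} and Yasuda~\cite{EMY03}. The use of an extracted divisor and inversion of adjunction to control a perturbation goes back to Koll\'ar~\cite{Kol08}.

\section{Preliminaries}

We work over an algebraically closed field $k$ of characteristic zero. Germs are taken at closed points, and $\QQ$-Gorenstein germs are normal. Our statements are immediate for curves, so we assume that $d=\dim X\geq 2$.

\subsection{Singularities}

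In this subsection, we recall log discrepancies and the cone attached to a Koll\'ar component.

\begin{definition}
An \emph{$\mathbb{R}$-ideal} is a finite formal product $\fa=\prod_j\fa_j^{b_j}$ of nonzero ideals with positive real exponents. For a prime divisor $F$ over a $\QQ$-Gorenstein germ $x\in X$, we write $A_X(F)$ for its log discrepancy, and we set
\[
A_{X,\fa}(F):=A_X(F)-\sum_j b_j\ord_F(\fa_j).
\]
The pair $(X,\fa)$ is \emph{klt} if all these numbers are positive. Their infimum over the divisors with center $x$ is $\mld_x(X,\fa)$.
\end{definition}

\begin{definition}
A \emph{plt blow-up} of a klt pair $(X,\Delta)$ at $x$ is a projective birational morphism $Y\to X$ whose exceptional locus is a prime divisor $E$ over $x$, so that $-E$ is ample over $X$ and $(Y,\Delta_Y+E)$ is plt. We call $E$ a \emph{Koll\'ar component}. The blow-up is \emph{$\epsilon$-plt} if every nonzero log discrepancy of $(Y,\Delta_Y+E)$ exceeds $\epsilon$.
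\end{definition}

Plt blow-ups always exist~\cite[Lemma 1]{Xu14}. Given $E$, we let $R_0$ be the associated graded ring of $\OO_{X,x}$ with respect to $\ord_E$, and we put $X_0=\Spec R_0$. We write $\bar g\in R_0$ for the initial form of $g$. The following is recalled from~\cite[Section 2]{LX20}.

\begin{proposition}\label{prop:cone}
Let $X$ be $\QQ$-Gorenstein, and let $E$ be a Koll\'ar component of a klt pair $(X,\sum e_i\dv(g_i))$ with $e_i\in\QQ_{>0}$. Then $R_0$ is a finitely generated normal domain, and $(X_0,\sum e_i\dv(\bar g_i))$ is klt. Moreover, $R_0=\bigoplus_{j\geq 0}H^0(E,\lfloor jL\rfloor)$, where $L$ is the $\QQ$-divisor $-E|_E$.
\end{proposition}

\begin{notation}\label{not}
Let $(X,\fa)$ be as in Theorem~\ref{thm:main}, and put $R=\OO_{X,x}$. We make the following choices once and for all.

First, take sufficiently many general elements of each $\fa_j$. Call them $g_i$, and give them small rational coefficients $e_i$ so that $(X,\sum e_i\dv(g_i))$ is klt and the coefficients assigned to $\fa_j$ add up to more than $b_j$. Let $E$ be a Koll\'ar component of this pair.

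The ring $R_0$ is Cohen--Macaulay. Choose a homogeneous system of parameters $\bar y_1,\dots,\bar y_d$, and a homogeneous basis $1,\bar z_2,\dots,\bar z_\nu$ of $R_0$ over $k[\bar y]$. Lift these elements to $R$. We list the $y_i$ and $z_2,\dots,z_\nu$ together as $x_1,\dots,x_m$. Let $w_i\geq 1$ be the degree of $\bar x_i$, and let $D=\max w_i$.

Let $\bar\delta\in k[\bar y]$ be the discriminant of the basis. It is nonzero and homogeneous. Choose a rational number $\gamma>0$ so that
\begin{equation}\label{eq:gamma}
\Big(X_0,\ \sum e_i\dv(\bar g_i)+\gamma\dv(\bar\delta)\Big)\quad\text{is klt,}
\end{equation}
and so that the coefficients assigned to $\fa_j$ add up to at least $b_j+\gamma$. Finally, let $r$ be the Cartier index of $K_{X_0}$, and let $c_0$ be the degree of a homogeneous generator of $\OO_{X_0}(rK_{X_0})$. One has $c_0=rA_X(E)>0$.
\end{notation}

\subsection{Degenerations}

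In this subsection, we show that a congruent germ degenerates to the same cone, and we compare the two degenerations.

Give $S=k[[x_1,\dots,x_m]]$ the weights $w_i$, and let $\fm_S$ be its maximal ideal. Write $\widehat R=S/I$. On any quotient of $S$, we denote by $F^j$ the ideal generated by the monomials of weight at least $j$. Thus
\begin{equation}\label{eq:compare}
\fm^j\subset F^j\subset \fm^{\lceil j/D\rceil}.
\end{equation}
On $\widehat R$, this is the filtration by $\ord_E$. The relations of $R_0$ are generated by the multiplication table of the basis. So they are generated by homogeneous polynomials $\bar f_l$ of degree at most $2D$. Choose $f_l\in I$ with initial form $\bar f_l$.

Let $(X',\fa')$ be $N$-congruent to $(X,\fa)$, and put $R'=\OO_{X',x'}$. \emph{From now on we assume that $N>2D$ and that $N>\ord_E(g_i)$ for all $i$.} Lifting the $x_i$ through the congruence, we may write $\widehat{R'}=S/I'$ with
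\[
I'+\fm_S^N=I+\fm_S^N.
\]
Choose $f'_l\in I'$ with $f'_l-f_l\in\fm_S^N$. For each $g_i$ assigned to $\fa_j$, choose $g'_i\in\fa'_j$ congruent to $g_i$.

\begin{lemma}\label{lem:samecone}
We have $\operatorname{gr}_F\widehat{R'}=R_0$. The initial form of $g'_i$ is $\bar g_i$.
\end{lemma}

\begin{proof}
Since $N>2D$, the initial form of $f'_l$ is $\bar f_l$. Hence $\operatorname{gr}_F\widehat{R'}$ is a quotient of $R_0$. By~\eqref{eq:compare}, the length of $\widehat{R'}/F^j$ grows like $j^d$, so this quotient has dimension $d$. Since $R_0$ is a domain of dimension $d$, the quotient map is an isomorphism. The last claim holds because $N>\ord_E(g_i)$.
\end{proof}

Shrink $X'$ to an affine neighborhood on which the $x_i$ generate the ideal of $x'$. Consider the graded ring
\[
\mathcal{R}'=\bigoplus_{j\in\mathbb{Z}}F^js^{-j}=\OO(X')[s,x_1s^{-w_1},\dots,x_ms^{-w_m}],
\]
where $s$ has degree $-1$, and put $\mathcal{X}'=\Spec\mathcal{R}'$. This is a flat family over $\mathbb{A}^1_s$. It is $X'\times\mathbb{G}_m$ away from $s=0$, and its special fiber is $X_0$ by Lemma~\ref{lem:samecone}. The closure of $\{x'\}\times\mathbb{G}_m$ contains the vertex of $X_0$. We define $\mathcal{R}$ and $\mathcal{X}$ in the same way. Everything that we prove for $X'$ applies in particular to $X$.

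\begin{lemma}\label{lem:klt}
Assume that $X'$ is $\QQ$-Gorenstein. Then $K_{X'}$ has Cartier index $r$ at $x'$. Moreover, if $h\in R'$ has initial form $\bar\delta$, then
\[
\Big(X',\ \sum e_i\dv(g'_i)+\gamma\dv(h)\Big)
\]
is klt at $x'$.
\end{lemma}

\begin{proof}
The variety $\mathcal{X}'$ is normal, because $X_0$ is a reduced Cartier divisor with normal complement. Let $r'$ be the index of $K_{X'}$ at $x'$. After shrinking, $r'K_{X'}\sim 0$. Then $r'K_{\mathcal{X}'}$ is linearly equivalent to a multiple of the principal prime divisor $X_0$, so it is Cartier.

The functions $g'_is^{-\deg\bar g_i}$ and $hs^{-\deg\bar\delta}$ are regular on $\mathcal{X}'$, and they restrict to $\bar g_i$ and $\bar\delta$. By~\eqref{eq:gamma} and inversion of adjunction~\cite[Theorem 5.50]{KM98}, the corresponding pair on $\mathcal{X}'$, with $X_0$ added to the boundary, is plt near $X_0$. So it is klt at a general point of $\{x'\}\times\mathbb{G}_m$. This proves the second claim.

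In particular, $\mathcal{X}'$ is klt near $X_0$. Hence the sheaves $\OO(qK_{\mathcal{X}'})$ are Cohen--Macaulay there~\cite[Corollary 5.25]{KM98}. Since $\mathcal{X}'$ is smooth along the smooth locus of $X_0$, they restrict to $\OO(qK_{X_0})$. Taking $q=r'$, we see that $r$ divides $r'$. Taking $q=r$ and using Nakayama's lemma, we see that $rK_{\mathcal{X}'}$ is Cartier near the vertex. Therefore $r'$ divides $r$.
\end{proof}

\begin{definition}
The \emph{Nash ideal} $\fn_X$ is defined by requiring that $\fn_X\cdot\OO_X(rK_X)$ be the image of $(\Omega^d_X)^{\otimes r}\to\OO_X(rK_X)$. The \emph{Jacobian ideal} $\Jac_X$ is the $d$-th Fitting ideal of $\Omega_X$.
\end{definition}

The definition of $\fn_X$ involves a reflexive hull, so it is not visibly a function of a finite jet of $X$. The degeneration shows that it is.

\begin{lemma}\label{lem:nash}
Assume that $X'$ is $\QQ$-Gorenstein and that $M:=N-2D>c_0$. Then $\fn_X$ and $\fn_{X'}$ have the same image in $R/F^{M-c_0}=R'/F^{M-c_0}$.
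\end{lemma}

\begin{proof}
Put $T=k[s]/(s^M)$ and $X_i=x_is^{-w_i}$. The ring $\mathcal{R}/s^M$ is flat over $T$, and it reduces to $R_0$. Hence it is the quotient of $T[X_1,\dots,X_m]$ by the polynomials
\[
s^{-\deg\bar f_l}f_l(s^{w_1}X_1,\dots,s^{w_m}X_m).
\]
These do not change modulo $s^M$ if we replace $f_l$ with $f'_l$. So $\mathcal{R}/s^M=\mathcal{R}'/s^M$ as graded $T$-algebras. Let $Z$ be the spectrum of this ring. It is Cohen--Macaulay, and it is smooth over $T$ on an open set $\iota\colon U\to Z$ whose complement has codimension at least two.

Let $\sigma$ generate $\OO_X(rK_X)$. Regarded as a relative form on $\mathcal{X}$, its divisor is a multiple of $X_0$. Comparing degrees on $X_0$, we see that $\sigma s^{-c_0}$ generates $\OO(rK_{\mathcal{X}/\mathbb{A}^1})$. The restriction of this invertible sheaf to $Z$ equals $\iota_*(\Omega^d_{U/T})^{\otimes r}$. Thus the natural map
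\[
(\Omega^d_{Z/T})^{\otimes r}\longrightarrow \iota_*(\Omega^d_{U/T})^{\otimes r}
\]
defines a graded ideal $\mathfrak{N}\subset\OO(Z)$ which only depends on $Z$.

Let $\eta$ be a product of $r$ forms of the type $dx_{i_1}\wedge\dots\wedge dx_{i_d}$, of total weight $\beta$, and write $\eta=J\sigma$. The functions $J$ generate $\fn_X$ at $x$. The corresponding product in the $X_i$ is
\[
Js^{c_0-\beta}\cdot\sigma s^{-c_0}.
\]
Hence $\mathfrak{N}$ is generated by the elements $Js^{c_0-\beta}$. Since $\beta\geq 0$, the part of $\mathcal{R}$ of degree $-\beta$ is $\OO(X)s^\beta$. It follows that the part of $\mathfrak{N}$ of degree $-c_0$ is the image of $\fn_X$ in
\[
(\mathcal{R}/s^M)_{-c_0}=R/F^{M-c_0}.
\]
By Lemma~\ref{lem:klt}, the same argument applies to $X'$, with the same $r$ and $c_0$. This proves the claim.
\end{proof}

\subsection{Finite morphisms}

In this subsection, we compare the discriminants of the two germs and prove a version of Hensel's lemma.

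Put $P=k[[y_1,\dots,y_d]]$. By Lemma~\ref{lem:samecone}, both $\widehat R$ and $\widehat{R'}$ are free $P$-modules with basis $1,z_2,\dots,z_\nu$, and this basis splits the filtration $F$. Let $\delta,\delta'\in P$ be the two discriminants.

We will use the following remark. Let $B$ be a finite free algebra over a domain $C$, with nonzero discriminant $\delta_B$. Let $u_i$ be a basis, and let $u_i^*$ be the dual basis for the trace form. Then
\[
\theta=\delta_B\sum u_i\otimes u_i^*
\]
lies in $B\otimes_CB$. It is $\delta_B$ times the idempotent of the diagonal over the fraction field. So, writing $\mu$ for the multiplication map, we have
\begin{equation}\label{eq:theta}
(b\otimes1)\theta=(1\otimes b)\theta\ \text{ for } b\in B,\qquad \mu(\theta)=\delta_B,\qquad(\operatorname{Tr}\otimes\operatorname{id})(\theta)=\delta_B.
\end{equation}

\begin{lemma}\label{lem:disc}
Both $\delta$ and $\delta'$ have initial form $\bar\delta$, and $\delta\equiv\delta'$ modulo $F^{N-D}$. Moreover, ${\delta'}^{\nu}\in\Jac_{X'}\widehat{R'}$.
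\end{lemma}

\begin{proof}
The structure constants of both algebras reduce to those of $R_0$, which gives the first claim. Since $\widehat R/F^N=\widehat{R'}/F^N$ and the basis elements have weight at most $D$, the structure constants agree modulo $F^{N-D}$. This gives the second claim. By~\eqref{eq:theta}, the element $\delta'$ annihilates $\Omega_{\widehat{R'}/P}$. This module is generated by $\nu$ elements, so ${\delta'}^\nu$ lies in its zeroth Fitting ideal. That ideal is contained in $\Jac_{X'}\widehat{R'}$.
\end{proof}

\begin{lemma}\label{lem:bound}
Assume that $X'$ is $\QQ$-Gorenstein. Then $(X',\fa')$ is klt at $x'$. If $F$ is a divisor with center $x'$ and $A_{X',\fa'}(F)\leq c$, then
\[
\ord_F(\delta')\leq c/\gamma,\qquad\ord_F(\fa'_j)\leq c/\gamma,\qquad\ord_F(\fn_{X'})\leq r\nu c/\gamma.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:klt} to elements $h\in R'$ which approximate $\delta'$ to arbitrarily high order. By the choice of the $e_i$, the pair $(X',\fa')$ is klt, and
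\[
A_{X',\fa'}(F)\geq\gamma\Big(\ord_F(\delta')+\sum_j\ord_F(\fa'_j)\Big).
\]
This gives the first two bounds. The ideal $\Jac_{X'}^r$ lies in the integral closure of $\fn_{X'}$ by~\cite[Section 9]{EM09}. So the third bound follows from Lemma~\ref{lem:disc}.
\end{proof}

The usual lifting statements for jets on a singular variety involve a constant which depends on the variety. The next lemma only involves the discriminant.

\begin{lemma}\label{lem:hensel}
Let $B$ be a finite free $k[[t]]$-algebra whose discriminant has order $n<\infty$. Let $\psi\colon B\to k[t]/(t^q)$ be a homomorphism of $k[[t]]$-algebras, with $q>2n$. Then there is a homomorphism of $k[[t]]$-algebras $B\to k[[t]]$ which agrees with $\psi$ modulo $t^{q-n}$.
\end{lemma}

\begin{proof}
Multiply $\theta$ by a unit, so that~\eqref{eq:theta} holds with $t^n$ in place of $\delta_B$. Lift $\psi$ to a linear map $\tilde\psi\colon B\to k[[t]]$ with $\tilde\psi(1)=1$, and put $u=(\operatorname{id}\otimes\tilde\psi)(\theta)$. By~\eqref{eq:theta}, for every $b\in B$ we have
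\[
bu\equiv\tilde\psi(b)u \pmod{t^q},\qquad\tilde\psi(u)\equiv t^n\pmod{t^q},\qquad\operatorname{Tr}(u)=t^n.
\]
In particular, $u^2\equiv t^nu$ modulo $t^q$.

Let $\tau$ run over the $k[[t]]$-homomorphisms from $B$ to an algebraic closure of $k((t))$. Since $q>2n$, each $\tau(u)/t^n$ is integral, with residue $0$ or $1$. These elements add up to $1$. As $k$ has characteristic zero, exactly one $\tau$ gives the residue $1$. This $\tau$ is Galois invariant, so it takes values in $k[[t]]$. Finally, $\tau(u)$ has order $n$, so the first congruence yields $\tau(b)\equiv\tilde\psi(b)$ modulo $t^{q-n}$.
\end{proof}

\subsection{Arcs}

In this subsection, we recall how arcs compute minimal log discrepancies.

Let $\mathbf{n}=(n,\ell,(n_j)_j)$ be a tuple of non-negative integers. Let $C_X(\mathbf{n})$ be the cylinder of arcs of $X$ through $x$ along which $\delta$, $\fn_X$ and $\fa_j$ have orders $n$, $\ell$ and $n_j$. By Lemma~\ref{lem:disc}, the Jacobian ideal has order at most $\nu n$ along these arcs. Write $\pi_q$ for truncation modulo $t^{q+1}$. By~\cite[Lemma 9.1]{Loo02}, for $q\geq\max(2\nu n,\ell,n_j)$ we have
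\begin{equation}\label{eq:codim}
\codim C_X(\mathbf{n})=(q+1)d-\dim\pi_q(C_X(\mathbf{n})).
\end{equation}
We set
\[
\lambda_X(\mathbf{n}):=\codim C_X(\mathbf{n})-\frac{\ell}{r}-\sum_jb_jn_j,
\]
with $\lambda_X(\mathbf{n})=\infty$ if the cylinder is empty. We use the same notation for $(X',\fa')$, with $\delta'$ in place of $\delta$.

\begin{proposition}\label{prop:arcs}
We have $\lambda_X(\mathbf{n})\geq\mld_x(X,\fa)$ for every $\mathbf{n}$. Equality holds if $\mathbf{n}$ is the tuple of orders of a divisor computing $\mld_x(X,\fa)$. The same holds for $(X',\fa')$ when $X'$ is $\QQ$-Gorenstein.
\end{proposition}

\begin{proof}
By~\cite{EMY03}, in the form of~\cite[Theorem 7.4]{EM09}, the minimal log discrepancy is the infimum of the same expression for the cylinders defined without the condition on $\delta$. Imposing that condition cannot decrease the codimension. This gives the inequality.

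Let $F$ be a divisor with center $x$ and orders $\mathbf{n}$. By~\cite[Section 3]{dFEI08}, the maximal divisorial set of $F$ has codimension equal to the Mather log discrepancy of $F$, which is $A_X(F)+\ell/r$. Its general arc lies in $C_X(\mathbf{n})$. Hence $\lambda_X(\mathbf{n})\leq A_{X,\fa}(F)$.
\end{proof}

\subsection{Bounded families}

In this subsection, we bound the constants of Notation~\ref{not} for an $\epsilon$-plt blow-up.

\begin{lemma}\label{lem:bounded}
Let $x\in X$ be as in Theorem~\ref{thm:uniform}, let $\fa$ be trivial, and let $E$ be extracted by an $\epsilon$-plt blow-up. Then the choices in Notation~\ref{not} can be made so that $D$, $\nu$, $r$, $c_0$ and $1/\gamma$ are bounded in terms of $d$, $a$ and $\epsilon$. The same holds for $\mld_x(X)$.
\end{lemma}

\begin{proof}
The index $r$ is bounded by Lemma~\ref{lem:klt} and~\cite[Theorem 2]{Mor18}. The proof of the latter uses the $a$-log canonical hypothesis only through the inequality $A_X(E)\geq a$.

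The pair $(E,\Delta_E)$ given by adjunction is $\epsilon$-log canonical with standard coefficients, and
\[
-(K_E+\Delta_E)\sim_\QQ A_X(E)L.
\]
These pairs are log bounded by~\cite{Bir21}, as in~\cite[Section 2.2]{Mor18}. Since $A_X(E)\geq a$, the number $L^{d-1}$ is bounded. The denominators of $L$ divide those of $\Delta_E$, so they are at most $1/\epsilon$. In a bounded family of klt pairs, the Cartier indices of $\QQ$-Cartier Weil divisors are bounded~\cite{HJ24}. By effective base point freeness~\cite{Kol93}, there is a bounded $p$ so that $pL$ is Cartier and base point free.

Choose the $\bar y_i$ in degree $p$. Then $\nu=p^dL^{d-1}$ is bounded. Since $X_0$ has rational singularities, its top local cohomology lives in negative degrees. Hence the basis elements have degree less than $dp$, and $D\leq dp$. The $\bar y_i$ are algebraically independent, so the regular form $dy_1\wedge\dots\wedge dy_d$ has order $dp-1$ along $E$. Therefore
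\[
\mld_x(X)\leq A_X(E)\leq dp\qquad\text{and}\qquad c_0\leq rdp.
\]

Finally, $\bar\delta$ has degree $e\leq 2\nu dp$, and it defines an effective divisor $G\sim_\QQ eL$ on $E$. The cone $(X_0,\gamma\dv(\bar\delta))$ is klt if $\gamma e<A_X(E)$ and $(E,\Delta_E+\gamma G)$ is klt. Since $G$ has bounded degree on a log bounded $\epsilon$-log canonical pair, both conditions hold for a fixed $\gamma>0$~\cite{Bir21}.
\end{proof}

\subsection{Examples}\label{sec:examples}

In this subsection, we give three examples. The first shows that the two germs in Theorem~\ref{thm:main} can be quite different. The other two show that the hypotheses of the theorems are needed.

\begin{example}\label{ex:topology}
The threefolds $xy=z^2$ and $xy=z^2+w^N$ in $\mathbb{A}^4$ are $N$-congruent. The first is singular along a curve, and its smooth locus has local fundamental group $\mathbb{Z}/2$. The second has an isolated singularity with simply connected link. Both have minimal log discrepancy $2$ at the origin.
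\end{example}

The next example uses the phenomenon behind the counterexamples of Nakamura and Shibata to precise inversion of adjunction~\cite{NS26}.

\begin{example}\label{ex:lc}
Let $\mu_3$ act on $\mathbb{A}^5$ with weights $(0,1,2,1,1)$ on $(x_0,x_1,x_2,u_1,u_2)$. Consider the fourfolds
\[
X=\{x_0^3+x_1^3+x_2^3=0\}/\mu_3,\qquad X_M=\{x_0^3+x_1^3+x_2^3=u_1^{9M}+u_2^{9M}\}/\mu_3.
\]
On both hypersurfaces the action is free away from the origin, so both quotients are $\QQ$-Gorenstein. The invariants are generated in degree at most three, so the quotients are $3M$-congruent.

Blowing up $x_0=x_1=x_2=0$ resolves the first hypersurface. The exceptional divisor is $C\times\mathbb{A}^2$, where $C$ is the Fermat cubic, and it has log discrepancy zero. The group acts freely on $C$. Hence $X$ is log canonical, and its minimal log discrepancy at the origin is $2$.

On the second hypersurface, extend the monomial valuation with weights
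\[
(3M+1,\,3M+2,\,1,\,1)\quad\text{on}\quad(x_1,x_2,u_1,u_2).
\]
The function $x_0$ has order $3M$. Using the generator $x_0^{-2}dx_1\wedge dx_2\wedge du_1\wedge du_2$, we find that the log discrepancy is $5$. The group acts on the associated graded ring through the grading, so the quotient map ramifies to order three along this divisor. Thus the minimal log discrepancy of $X_M$ at the origin is at most $5/3$ for every $M$. So Theorem~\ref{thm:main} fails for $X$.
\end{example}

\begin{example}\label{ex:nonuniform}
Let $S_n$ be the cyclic quotient singularity $\frac{1}{2n+1}(n,1)$. It has multiplicity three, and it is defined by
\[
z_1z_3=z_2^{n+1},\qquad z_2z_4=z_3^2,\qquad z_1z_4=z_2^nz_3.
\]
Hence $S_n$ and $S_{n+1}$ are $(n+1)$-congruent. However, $\mld(S_n)=(n+1)/(2n+1)$ is strictly decreasing in $n$, and it is always greater than $1/2$. So the dependence on $\epsilon$ in Theorem~\ref{thm:uniform} cannot be removed.
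\end{example}

\section{Proof of the main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use Notation~\ref{not}. Fix $c\geq\mld_x(X,\fa)$, and put
\[
Q=\lceil c/\gamma\rceil,\qquad q=2r\nu Q,\qquad N_1=q+Q+1.
\]
We claim that the theorem holds for any $N$ with
\begin{equation}\label{eq:N}
N\geq D(N_1+2)+c_0\qquad\text{and}\qquad N>\ord_E(g_i)\ \text{ for all } i.
\end{equation}

By Lemma~\ref{lem:klt} and Lemma~\ref{lem:bound}, the pair $(X',\fa')$ is klt, and both germs have index $r$. By~\eqref{eq:compare} and~\eqref{eq:N}, we have $F^{N-2D-c_0}\subset\fm^{N_1}$. So, by Lemma~\ref{lem:nash} and Lemma~\ref{lem:disc}, the identification
\begin{equation}\label{eq:ident}
R/\fm^{N_1}=R'/\fm^{N_1}
\end{equation}
matches $\delta$ with $\delta'$, the ideal $\fn_X$ with $\fn_{X'}$, and each $\fa_j$ with $\fa'_j$. It also identifies the scheme of $q$-jets of $X$ through $x$ with the scheme of $q$-jets of $X'$ through $x'$.

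Call a tuple $\mathbf{n}=(n,\ell,(n_j)_j)$ \emph{small} if $n\leq Q$, $\ell\leq r\nu Q$, and $n_j\leq Q$ for all $j$. We claim that
\begin{equation}\label{eq:same}
\pi_q(C_X(\mathbf{n}))=\pi_q(C_{X'}(\mathbf{n}))\qquad\text{for every small }\mathbf{n}.
\end{equation}
Let $\alpha\colon\widehat R\to k[[t]]$ be an arc in $C_X(\mathbf{n})$. Its restriction to $P$ defines a finite free $k[[t]]$-algebra
\[
B=\widehat{R'}\otimes_Pk[[t]].
\]
The discriminant of $B$ is $\alpha(\delta')$. It agrees with $\alpha(\delta)$ modulo $t^{N_1}$, so it has order $n$. By~\eqref{eq:ident}, the arc $\alpha$ induces a homomorphism of $k[[t]]$-algebras $B\to k[t]/(t^{N_1})$.

Since $N_1>2Q\geq 2n$, Lemma~\ref{lem:hensel} gives an arc $\alpha'$ of $X'$ which agrees with $\alpha$ modulo $t^{N_1-n}$. In particular, the two arcs agree modulo $t^{q+1}$. All entries of $\mathbf{n}$ are at most $q$, so $\alpha'\in C_{X'}(\mathbf{n})$. This proves one inclusion in~\eqref{eq:same}, and the other follows by exchanging the two germs.

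By~\eqref{eq:codim} and~\eqref{eq:same}, we have $\lambda_X(\mathbf{n})=\lambda_{X'}(\mathbf{n})$ for every small $\mathbf{n}$.

Let $\mathbf{n}$ be the tuple of orders of a divisor computing $\mld_x(X,\fa)$. It is small by Lemma~\ref{lem:bound} applied to $X$. By Proposition~\ref{prop:arcs},
\[
\mld_{x'}(X',\fa')\leq\lambda_{X'}(\mathbf{n})=\lambda_X(\mathbf{n})=\mld_x(X,\fa)\leq c.
\]
Now let $\mathbf{n}'$ be the tuple of orders of a divisor computing $\mld_{x'}(X',\fa')$. By the last inequality and Lemma~\ref{lem:bound}, it is small as well. Therefore
\[
\mld_x(X,\fa)\leq\lambda_X(\mathbf{n}')=\lambda_{X'}(\mathbf{n}')=\mld_{x'}(X',\fa'),
\]
which concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Here there are no elements $g_i$. By Lemma~\ref{lem:bounded}, all the constants entering~\eqref{eq:N} are bounded in terms of $d$, $a$ and $\epsilon$.
\end{proof}

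\begin{proof}[Proof of Corollary~\ref{cor:gor}]
By Lemma~\ref{lem:klt} applied to $X$, we have $r=1$. So $R_0$ is a normal Gorenstein domain. The proof of Lemma~\ref{lem:samecone} only uses the congruence, so $\operatorname{gr}_F\widehat{R'}=R_0$. It follows that $R'$ is a normal Gorenstein domain, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:volume}]
A $d$-dimensional klt singularity of local volume at least $V$ has minimal log discrepancy at least $V/d^d$ by~\cite{LLX20}. It admits an $\epsilon$-plt blow-up, with $\epsilon>0$ only depending on $d$ and $V$, by~\cite{XZ24,HLQ24}. Thus Theorem~\ref{thm:uniform} applies.
\end{proof}

\end{document}
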